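\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\He}{He}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Color representations of Ising models in an external field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In~\cite{F}, Forsstr\"om studied when an Ising model in an external field is a generalized divide and color model, and made five conjectures about the complete graph $K_n$. We prove four of them and disprove the remaining one. We give an explicit necessary condition for a color representation to exist on any finite graph or on $\Z^d$. It excludes representations in small fields, both on $K_n$ and on $\Z^d$ with $d\ge2$, starting at temperatures strictly above the critical one. On $K_n$, we show that a representation exists for every field when $n\beta$ is smaller than an absolute constant, and that at low temperature the threshold is $h=\frac{n-3}{n-1}\beta+o(1)$. Finally, on a connected graph with at least three vertices, the random cluster model is never a limit of color representations as $h\to0$.
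\end{abstract}

\section{Introduction}

Many positively correlated binary fields can be sampled by first grouping the sites at random and then coloring the groups independently. Steif and Tykesson~\cite{ST} formalized this as follows.

\begin{definition}
Let $V$ be finite or countable. A law $\mu$ on partitions of $V$ is a \emph{color representation} of a random element $X$ of $\{0,1\}^V$, with parameter $p\in(0,1)$, if the following procedure produces the law of $X$.
\begin{enumerate}
\item Sample a partition according to $\mu$.
\item Independently for each block, give all its sites the value $1$ with probability $p$, and the value $0$ otherwise.
\end{enumerate}
If such $\mu$ and $p$ exist, $X$ is called a \emph{generalized divide and color model}.
\end{definition}

Let $G=(V,E)$ be a finite simple graph and write $\sigma_i=2X_i-1$. The \emph{Ising model} $X^{G,\beta,h}$ with interaction $\beta>0$ and external field $h$ has law $\nu_{G,\beta,h}$ proportional to
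\[
\exp\Bigl(\beta\sum_{\{i,j\}\in E}\sigma_i\sigma_j+h\sum_{i\in V}\sigma_i\Bigr).
\]
By symmetry, it is enough to consider $h\ge0$. When $h=0$, the clusters of the random cluster model with cluster weight $2$ and edge parameter $1-e^{-2\beta}$ form a color representation, which we denote by $\mu^{\mathrm{RC}}_{G,\beta}$.

The case $h>0$ was raised in~\cite[Section~7]{ST}, treated for the triangle in~\cite{ST,FS}, and studied systematically in~\cite{F}. There the following were conjectured for $G=K_n$ with $n\ge4$.
\begin{enumerate}[I.]
\item For small $\beta$, a representation exists for every $h$.
\item For every $\beta$, a representation exists once $h$ is large.
\item For large $\beta$, no representation exists when $h>0$ is small.
\item Existence is preserved when $\beta$ is decreased or $h$ is increased.
\item $\mu^{\mathrm{RC}}_{G,\beta}$ is not a subsequential limit of representations as $h\to0$.
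\end{enumerate}
The results of~\cite{F} give II, and give III and V in part. We know of no later progress on these conjectures. The negative results for Ising models in~\cite{FGS,BF} concern a different class, the Poisson representable processes.

Our first result is a necessary condition. It makes no invariance or connectivity assumption on the random partition.

\begin{theorem}\label{thm:nec}
Let $G$ be a finite graph or $\Z^d$, with maximal degree $\Delta$. Let $\beta>0$ and $h\ge0$, and let $\nu$ be the Ising measure on $G$ (on $\Z^d$, any Gibbs measure). If $\nu$ has a color representation with parameter $p=(1+m)/2\ge1/2$, then
\begin{equation}\label{eq:nec}
\frac{2m}{1+m}\le e^{2\beta\Delta}\bigl(1-e^{-2h}\bigr).
\end{equation}
\end{theorem}

By~\cite[Theorem~1.6]{F}, if $\hat\beta\ge1$ and $n$ is large, then $X^{K_n,\hat\beta/n,h}$ has no representation for $h$ in some interval, which may depend on $n$. Theorem~\ref{thm:nec} makes the interval independent of $n$. It also shows that the obstruction appears before the critical point $\hat\beta=1$.

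\begin{corollary}\label{cor:cw}
Let $\hat\beta_*\approx0.797$ be the root in $(0,1)$ of $(1-\hat\beta)e^{2\hat\beta}=1$. For each $\hat\beta>\hat\beta_*$ there are $h_0>0$ and $n_0$ such that $X^{K_n,\hat\beta/n,h}$ has no color representation when $n\ge n_0$ and $0<h\le h_0$.
\end{corollary}

The same happens on the lattice. We write $\beta_c$ for the critical point and $m^*(\beta)$ for the spontaneous magnetization.

\begin{corollary}\label{cor:zd}
Let $d\ge2$, and consider the plus state on $\Z^d$.
\begin{enumerate}[(i)]
\item If $\beta>\beta_c$ and $0\le h\le\frac12m^*(\beta)e^{-4d\beta}$, it has no color representation.
\item There is $\beta_1<\beta_c$ such that for each $\beta\in[\beta_1,\beta_c]$, it has no color representation for any sufficiently small $h>0$.
\end{enumerate}
\end{corollary}

Our next result proves Conjecture~I. By Corollary~\ref{cor:cw}, its dependence on $n$ is optimal up to the constant.

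\begin{theorem}\label{thm:high}
There is an absolute constant $\hat\beta_0>0$ such that for all $n\ge3$, all $\beta\le\hat\beta_0/n$ and all $h\in\mathbb R$, $X^{K_n,\beta,h}$ has a color representation whose blocks have at most three elements.
\end{theorem}

For large $h$,~\cite[Theorem~1.7]{F} gives a representation when $h>(n-1)\beta$, and the simulations reported there suggest that $h>\beta$ is enough. We find the exact asymptotic threshold, which lies lower still. In particular, we obtain Conjecture~III for every $n\ge4$.

\begin{theorem}\label{thm:low}
For all $n\ge4$ and $\varepsilon>0$ there is $C=C(n,\varepsilon)$ such that the following hold.
\begin{enumerate}[(i)]
\item If $h\ge C$ and $h\ge\frac{n-3}{n-1}\beta+\varepsilon$, then $X^{K_n,\beta,h}$ has a color representation.
\item If $\beta\ge C$ and $0<h\le\frac{n-3}{n-1}\beta-\varepsilon$, then it has none.
\end{enumerate}
\end{theorem}

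The line $h=\beta$ is the threshold in a different limit.

\begin{theorem}\label{thm:largen}
Fix $\beta,h>0$ with $h\ne\beta$. For all sufficiently large $n$, $X^{K_n,\beta,h}$ has a color representation if and only if $h>\beta$.
\end{theorem}

Combining Theorem~\ref{thm:high}, Corollary~\ref{cor:cw} and Theorem~\ref{thm:largen}, we see that a representation can disappear and then reappear as $\beta$ grows.

\begin{corollary}
Conjecture~IV is false. More precisely, fix a sufficiently small $h>0$ and let $n$ be large. Among the values
\[
\hat\beta_0/n<1/n<h/2<2h
\]
of $\beta$, the first and third admit a color representation of $X^{K_n,\beta,h}$, while the second and fourth do not.
\end{corollary}

Our last result proves Conjecture~V. The statement in~\cite[Theorem~1.5]{F} assumes vertex-transitivity and allows $n(n-1)$ exceptional values of $\beta$. We remove both restrictions.

\begin{theorem}\label{thm:rc}
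Let $G$ be a finite connected graph with at least three vertices, and let $\beta>0$. There is no sequence $h_k\to0$, $h_k\neq0$, with color representations $\mu_k$ of $X^{G,\beta,h_k}$ such that $\mu_k\to\mu^{\mathrm{RC}}_{G,\beta}$.
\end{theorem}

We do not determine the best constant in Theorem~\ref{thm:high}. We also leave open the monotonicity in $h$ asserted in Conjecture~IV, and the existence of representations on $\Z^d$, $d\ge2$, when $h>0$ and $\beta$ is small.

Section~\ref{sec:bg} contains notation and the known results we use. In Section~\ref{sec:smallh} we prove Theorem~\ref{thm:nec}, its two corollaries and Theorem~\ref{thm:rc}. Theorem~\ref{thm:high} is proved in Section~\ref{sec:smallb}, and Theorems~\ref{thm:low} and~\ref{thm:largen} in Section~\ref{sec:large}. Three technical lemmas needed in Section~\ref{sec:smallb} are proved in Section~\ref{sec:tech}.

\section{Background and notation}\label{sec:bg}

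\subsection{General notation}

We write $[n]=\{1,\dots,n\}$, and $\|\pi\|$ for the number of blocks of a partition $\pi$. For disjoint sets $A$ and $B$, $1^A0^B$ is the event that $X\equiv1$ on $A$ and $X\equiv0$ on $B$.

If $X$ has a color representation with parameter $p$, then $\mathbb P(X_i=1)=p$ for all $i$. We always put $q=1-p$ and $m=p-q=\E\sigma_i$. On a finite graph, $m>0$ when $h>0$, since a configuration with $\sum_i\sigma_i>0$ is then more likely than its negative.

\subsection{Known results}

\begin{enumerate}[(K1)]
\item For $\hat\beta,h>0$, the magnetization of $X^{K_n,\hat\beta/n,h}$ converges as $n\to\infty$ to the positive solution of $m=\tanh(\hat\beta m+h)$~\cite[Chapter~2]{FV}.
\item For nonnegative couplings and fields, spin correlations are nondecreasing in each coupling and field (Griffiths' inequalities, see~\cite[Chapter~3]{FV}). The magnetization is concave in $h\ge0$~\cite{GHS}.
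\item On $\Z^d$, the zero-field susceptibility $\sum_x\E[\sigma_0\sigma_x]$ tends to infinity as $\beta\uparrow\beta_c$~\cite{Si,ABF}.
\item Color the random cluster model with $p=1/2$. Given the colors, edges with equally colored endpoints are independently open with probability $1-e^{-2\beta}$, and all other edges are closed~\cite[Section~1.4]{G}.
\item Let $\xi$ be standard normal. The Hermite polynomial $\He_n(x)=\E(x+i\xi)^n$ has simple real zeros $\zeta_1<\dots<\zeta_n$, symmetric about $0$, with
\[
|\zeta_j|\le2\sqrt n,\qquad\sum_j\zeta_j^2=n(n-1),\qquad\sum_{k\ne j}\frac1{\zeta_j-\zeta_k}=\frac{\zeta_j}2 .
\]
The empirical law of the numbers $\zeta_j/\sqrt n$ converges to the semicircle law on $[-2,2]$. See~\cite{Sz} and~\cite[Section~2.1]{K}.
\end{enumerate}

\section{Color representations for small $h$}\label{sec:smallh}

\subsection{Non-existence}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
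Put $x=2m/(1+m)=1-q/p\in[0,1)$, so that $q+px=p$. Let $\Lambda$ be a finite set of vertices, and let $B_1,\dots,B_N$ be the blocks that the random partition induces on $\Lambda$. Given the partition, the expectation of $x^{\sum_{i\in\Lambda}X_i}$ is
\[
\prod_{j=1}^N\bigl(q+px^{|B_j|}\bigr)\le(q+px)^N=p^N .
\]
The right-hand side is the conditional probability that $X\equiv1$ on $\Lambda$. Averaging over the partition gives
\begin{equation}\label{eq:gf}
\sum_{A\subseteq\Lambda}x^{|A|}\,\nu\bigl(1^A0^{\Lambda\setminus A}\bigr)\le\nu(1^\Lambda).
\end{equation}

Let $\partial\Lambda$ be the set of edges with exactly one endpoint in $\Lambda$. Comparing Gibbs weights for each fixed configuration outside $\Lambda$, we get
\[
\nu\bigl(1^A0^{\Lambda\setminus A}\bigr)\ge e^{(2h-2\beta\Delta)|A|}\nu(0^\Lambda),
\qquad
\nu(1^\Lambda)\le e^{2h|\Lambda|+2\beta|\partial\Lambda|}\nu(0^\Lambda).
\]
Since $\nu(0^\Lambda)>0$, it follows from~\eqref{eq:gf} that
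\[
1+xe^{2h-2\beta\Delta}\le e^{2h+2\beta|\partial\Lambda|/|\Lambda|}.
\]
If $G$ is finite, take $\Lambda=V$. On $\Z^d$, let $\Lambda$ run through growing boxes. In both cases $1+xe^{2h-2\beta\Delta}\le e^{2h}$, which is~\eqref{eq:nec}.
\end{proof}

In the applications we use the following consequence of~\eqref{eq:nec}:
\begin{equation}\label{eq:nec2}
\frac m{1+m}\le he^{2\beta\Delta}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:cw}]
Let $m_n(h)$ be the magnetization of $X^{K_n,\hat\beta/n,h}$, and let $m_\infty(h)$ be its limit from (K1). As $h\downarrow0$, the ratio $m_\infty(h)/h$ tends to $1/(1-\hat\beta)$ if $\hat\beta<1$, and to infinity otherwise. Since $\hat\beta>\hat\beta_*$, this limit exceeds $e^{2\hat\beta}$. Hence there is $h_0>0$ such that, for all large $n$,
\[
\frac{m_n(h_0)}{1+m_n(h_0)}>h_0e^{2\hat\beta}.
\]
By (K2), $m_n/(1+m_n)$ is concave, and it vanishes at $0$. The inequality therefore remains true when $h_0$ is replaced by any $h\in(0,h_0]$. As $\beta\Delta\le\hat\beta$, this violates~\eqref{eq:nec2}.
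\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zd}]
In case (i), we have $m/(1+m)>m/2\ge m^*(\beta)/2\ge he^{4d\beta}$, which violates~\eqref{eq:nec2}.

For (ii), use (K3) to choose $\beta_1<\beta_c$ and a box $\Lambda\ni0$ such that $\chi=\sum_{x\in\Lambda}\E[\sigma_0\sigma_x]>e^{4d\beta_c}$, where the expectation is under $\nu_{\Lambda,\beta_1,0}$. For $\beta\ge\beta_1$, (K2) shows that $m$ is at least the mean of $\sigma_0$ under $\nu_{\Lambda,\beta_1,h}$. This mean is $\chi h+o(h)$, so~\eqref{eq:nec2} fails for $\beta\le\beta_c$ and small $h>0$.
\end{proof}

\subsection{The random cluster model is never a limit}

As in~\cite{FS,F}, we expand to first order in $h$. We do so one configuration at a time, which turns the resulting condition into an identity for Bernoulli percolation.

\begin{proof}[Proof of Theorem~\ref{thm:rc}]
Suppose that such a sequence exists, with parameters $p_k=(1+m_k)/2$. Then $m_k\ne0$ and $m_k\to0$. Put $n=|V|$ and $r=1-e^{-2\beta}$. For $A\subseteq V$, let $\kappa(A)$ be the expected number of clusters of Bernoulli bond percolation with parameter $r$ on the subgraph induced by $A$. Write $\nu_h[A]=\nu_{G,\beta,h}(1^A0^{V\setminus A})$.

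Directly from the definition of the Ising model,
\[
\nu_h[A]-\nu_h[V\setminus A]=2h\,\nu_0[A]\,(2|A|-n)+o(h).
\]
On the other hand,
\[
\nu_{h_k}[A]-\nu_{h_k}[V\setminus A]=\sum_\pi\mu_k(\pi)\bigl(p_k^aq_k^b-p_k^bq_k^a\bigr).
\]
Here the sum is over the partitions in which $A$ is a union of blocks, and $a$ and $b$ are the numbers of blocks inside and outside $A$. After division by $m_k$, this sum converges to
\[
2\sum_\pi\mu^{\mathrm{RC}}_{G,\beta}(\pi)\,2^{-a-b}(a-b)=2\nu_0[A]\bigl(\kappa(A)-\kappa(V\setminus A)\bigr),
\]
where the equality is (K4). Taking $A=V$ shows that $h_k/m_k\to\kappa(V)/n$. Taking $A=V\setminus\{v\}$ then gives
\begin{equation}\label{eq:kappa}
\kappa(V\setminus\{v\})=1+\frac{n-2}{n}\,\kappa(V)\qquad\text{for all }v\in V.
\end{equation}

For a graph $\omega$ on $V$, let $N(\omega)$ be its number of components. We claim that
\begin{equation}\label{eq:forest}
\sum_{v\in V}N(\omega-v)\le n+(n-2)N(\omega),
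\end{equation}
with strict inequality if $\omega$ contains a cycle. If $\omega$ is a forest, then $N(\omega-v)=N(\omega)-1+\deg_\omega v$, and summing gives equality. Otherwise, let $\omega'$ be a maximal forest in $\omega$. Then $N(\omega')=N(\omega)$, and $N(\omega-v)\le N(\omega'-v)$ for all $v$. The last inequality is strict if $v$ is an interior vertex of the path in $\omega'$ that joins the ends of an edge of $\omega\setminus\omega'$. This proves the claim.

If $G$ contains a cycle, then taking expectations in~\eqref{eq:forest} gives $\sum_v\kappa(V\setminus\{v\})<n+(n-2)\kappa(V)$, contradicting~\eqref{eq:kappa}. If $G$ is a tree, then $\kappa(V\setminus\{v\})=\kappa(V)-1+r\deg v$, so~\eqref{eq:kappa} forces $G$ to be regular. No finite tree with at least three vertices is regular.
\end{proof}

\section{Color representations for small $\beta$}\label{sec:smallb}

In this section we prove Theorem~\ref{thm:high}. We factor a generating polynomial of the model using the zeros of the partition function, in the spirit of Lee and Yang~\cite{LY}. We then sort the factors into groups of bounded size, adjust them so that every group has the correct magnetization, and represent each group separately.

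\begin{proof}[Proof of Theorem~\ref{thm:high}]
By symmetry and compactness, we may assume that $h>0$. Throughout, $o(1)$ denotes a quantity that tends to $0$ as $n\beta\to0$, uniformly in $n\ge3$, in $h>0$ and in all indices.

\medskip\noindent\emph{Step 1: reduction to polynomials.}
Let $m=\E\sigma_1$ and
\[
F=\E\prod_{i=1}^n\bigl(1+u(m-\sigma_i)\bigr).
\]
The coefficient of $u^k$ is $\binom nk\E\prod_{i\le k}(m-\sigma_i)$, so $F$ determines the law of an exchangeable vector. For a colored partition with $p=(1+m)/2$, the corresponding polynomial is a product over the blocks. Blocks of sizes $1$, $2$ and $3$ contribute, respectively,
\[
1,\qquad P_2=1+(1-m^2)u^2,\qquad P_3=1+3(1-m^2)u^2+2m(1-m^2)u^3.
\]
Call a polynomial \emph{admissible of order $k$} if it is a convex combination of products $P_2^aP_3^b$ with $2a+3b\le k$. Orders add under multiplication. It suffices to show that $F$ is admissible of order $n$. Indeed, we can then sample $(a,b)$ from the convex weights and choose a uniform partition with $a$ pairs, $b$ triples and $n-2a-3b$ singletons.

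\medskip\noindent\emph{Step 2: factorization.}
By Lemma~\ref{lem:zeros}, the partition function is a constant multiple of $\prod_j\cosh(h+ix_j)$. Taking the ratio of its values at $h+t$ and $h$, we obtain
\[
\E\prod_i(\cosh t+\sigma_i\sinh t)=\prod_j(\cosh t+\omega_j\sinh t),\qquad\omega_j=\tanh(h+ix_j).
\]
Both sides are homogeneous polynomials in $(\cosh t,\sinh t)$. Hence $m=\frac1n\sum_j\omega_j$ and $F=\prod_j(1+u(m-\omega_j))$. Put
\[
T=\tanh h,\quad v_j=\frac{\tan^2x_j}{1+T^2\tan^2x_j},\quad\bar v=\frac1n\sum_jv_j,\quad\rho_j=\frac{v_j}{\bar v},\quad\gamma=2T\sqrt{\bar v}.
\]
The addition formula for $\tanh$ gives
\[
\operatorname{Re}\omega_j=T+(1-T^2)Tv_j,\qquad(\operatorname{Im}\omega_j)^2=(1-T^2)^2v_j(1-T^2v_j).
\]
In particular, $m=T+(1-T^2)T\bar v$. In the variable $z=(1-T^2)\sqrt{\bar v}\,u$, each pair $\pm x_j\neq0$ contributes to $F$ the factor
\begin{equation}\label{eq:factor}
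1+\gamma cz+Az^2,\qquad c=1-\rho_j,\quad A=\rho_j\Bigl(1-\frac{\gamma^2}2\Bigr)+\frac{\gamma^2}4 .
\end{equation}
If $n$ is odd, the zero $x_j=0$ contributes one more factor, with $\rho_j=0$ and $(c,A)=(\frac12,0)$. Number these $N=\lceil n/2\rceil$ factors in order of increasing $\rho$, and denote their data by $(c_i,A_i)$. Then $\sum_ic_i=0$.

In the same variable,
\begin{equation}\label{eq:P}
P_2=1+\frac{z^2}\lambda,\qquad P_3=1+\frac{3z^2}\lambda+\frac{\gamma'z^3}{\lambda^2},
\end{equation}
where
\[
\lambda=\frac{(1-T^2)^2\bar v}{1-m^2},\qquad\gamma'=\frac{2m(1-T^2)\sqrt{\bar v}}{1-m^2}.
\]
We have $(1-m^2)/(1-T^2)=(1-(1+T)T\bar v)(1+(1-T)T\bar v)$. Moreover, Lemma~\ref{lem:zeros} and (K5) give $v_j=n\beta(\zeta_j^2/n+o(1))$. Therefore
\begin{equation}\label{eq:asy}
\gamma=o(1),\qquad\lambda=o(1),\qquad\frac{\gamma'}\gamma=1+o(1),\qquad\rho_j=\frac{\zeta_j^2}{n-1}+o(1).
\end{equation}
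In particular, we may assume that $\rho_j\le7$ for all $j$. Note also that, with $A_*=1-\gamma^2/4$,
\begin{equation}\label{eq:sign}
c_i>0\ \Rightarrow\ A_i<A_*,\qquad c_i<0\ \Rightarrow\ A_i>A_*.
\end{equation}

\medskip\noindent\emph{Step 3: large $n$.}
Call a factor \emph{low} if $\rho\in[\frac14,\frac12]$, and \emph{high} if $\rho\in[\frac32,2]$. By~\eqref{eq:asy} and the semicircle law, there is an absolute $\theta>0$ with the following property. When $n$ is large and $n\beta$ is small, at least $\theta N$ factors are low, at least $\theta N$ are high, and at least $\theta N$ have $\rho<\frac14$.

Let $t_0$ be as in Lemma~\ref{lem:transfer}, and fix an integer $L$ such that $\ell=\lfloor\theta L\rfloor\ge20/t_0$. The semicircle law has no atom at $0$. We can therefore fix $\eta'>0$ and $n_0\ge2L$ such that, for $n\ge n_0$ and small $n\beta$, the property above holds and at most $N/(2L)$ factors have $\rho<\eta'$.

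Let $n\ge n_0$ and $J=\lfloor N/L\rfloor$. Divide the factors into $J$ groups according to their index modulo $J$. These groups have the following properties.
\begin{itemize}
\item Each group has between $L$ and $2L$ members. At least $\ell$ of them are low and at least $\ell$ are high, since the low and the high factors each occupy an interval of indices.
\item The first member of each group has $\rho<\frac14$, since $J\le\theta N$. All other members have $\rho\ge\eta'$, since $J\ge N/(2L)$.
\end{itemize}

Let $S_g$ be the sum of the $c_i$ in group $g$. The sequence $(c_i)$ has total variation at most $8$, and $|c_i|\le6$. Since the groups interlace, any two of the sums $S_g$ differ by at most $20$. They add up to zero, so $|S_g|\le20$. Reorder the groups so that each $S_{g+1}$ satisfies $S_{g+1}t_g\le0$, where $t_g=S_1+\dots+S_g$. This can be done greedily, and it ensures that $|t_g|\le20$ for all $g$.

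For each $g<J$, match $\ell$ high factors of group $g$ with $\ell$ low factors of group $g+1$. Apply Lemma~\ref{lem:transfer} with $t=-t_g/\ell$ to each matched pair. No factor is used twice, so this expresses $F$ as a convex combination of products of modified factors. In every such product, the sum of the $c_i$ in group $g$ is $S_g-t_g+t_{g-1}=0$, where for $g=1$ the last term is absent.

Each $c_i$ and $A_i$ has changed by at most $1/10$. Thus~\eqref{eq:sign} still holds, and the modified factors have $A_i\ge1/10$. The first member of each group is unchanged, and has $c\ge\frac12$ and $A\le\frac13$. The other unchanged members have $A\ge\eta'/2$. Hence every group satisfies the hypotheses of Lemma~\ref{lem:group} with an absolute constant $\eta>0$.

By~\eqref{eq:asy}, that lemma applies once $n\beta$ is small. The product over each group is then admissible, of order equal to the number of zeros $x_j$ belonging to the group. It follows that $F$ is admissible of order $n$.

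\medskip\noindent\emph{Step 4: $3\le n<n_0$.}
Here we use a single group. The numbers $\zeta_j^2/(n-1)$ have mean $1$ and are not all equal, so the smallest is less than $1$. They are positive, except for the one that corresponds to the linear factor when $n$ is odd. By~\eqref{eq:factor}, \eqref{eq:asy} and~\eqref{eq:sign}, the hypotheses of Lemma~\ref{lem:group} hold for small $n\beta$, with $\eta$ depending only on $n_0$. This completes the proof.
\end{proof}

\section{Color representations for large $\beta$, $h$ or $n$}\label{sec:large}

Throughout this section, $n\ge4$, $h>0$ and $\nu=\nu_{K_n,\beta,h}$. Put $W=e^{4\beta}$. A given configuration with $j$ zeros has probability $b_j\,\nu(1^{[n]})$, where
\[
b_j=e^{-2hj-2\beta j(n-j)}=b_1^jW^{\binom j2},\qquad\frac{b_j}{b_1}=e^{-2(j-1)(h+\beta(n-1-j))}.
\]
Define
\[
R=\sum_{k=2}^{n-2}\binom nke^{-2\beta(k-1)(n-1-k)},\quad
U=\sum_{k=2}^{n-1}\binom{n-1}k\frac{b_k}{b_1},\quad
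S=\sum_{k=2}^{n}\binom{n-1}{k-1}\frac{b_k}{b_1}.
\]
Then
\begin{equation}\label{eq:US}
U\le R+e^{-2h(n-2)},\qquad S\le e^{-2h}R+(n-1)e^{-2h(n-2)}+e^{-2(n-1)(h-\beta)}.
\end{equation}
For fixed $n$, $R\to0$ as $\beta\to\infty$. For fixed $\beta$, $R$ is exponentially small in $n$. Indeed, grouping the terms according to $j=\min(k-1,n-1-k)$ gives $R\le2n\sum_{j\ge1}(ne^{-\beta(n-2)})^j$.

Finally, let
\[
s=\frac qp=\frac{\sum_{j=0}^{n-1}\binom{n-1}jb_{j+1}}{\sum_{j=0}^{n-1}\binom{n-1}jb_j}<1.
\]
The denominator is at least $1$, and we have $b_{j+1}\ge b_1b_j$ and $b_{n-j}\ge e^{-2hn}b_j$. Hence
\begin{equation}\label{eq:s}
\max\bigl(b_1,e^{-2hn}\bigr)\le s\le b_1(1+S).
\end{equation}

\subsection{Non-existence}

\begin{lemma}\label{lem:no}
If $\nu$ has a color representation, then
\[
\max\Bigl(\frac1n,\ 1-e^{-2h(n-2)}\Bigr)\le e^{2(n-1)h-2(n-3)\beta}+R.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be a representation. Then
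\[
(b_1-b_{n-1})\,\nu(1^{[n]})=\sum_{\pi\ni\{1\}}\mu(\pi)\,qp^{\|\pi\|-1}\bigl(1-s^{\|\pi\|-2}\bigr).
\]
The term with $\|\pi\|=2$ vanishes, and in the other terms the last factor is at most $1-s^{n-2}$. Each of these other partitions either consists of singletons, or has a block $B\subseteq[n]\setminus\{1\}$ with $2\le|B|\le n-2$.

For the partition into singletons, consider the configuration whose zero set is $\{1,2\}$. This gives $\mu(\pi)qp^{n-1}\le b_2\nu(1^{[n]})/s$. For a fixed block $B$, consider the configuration whose zero set is $B$. This gives $\sum_{\pi\ni B}\mu(\pi)qp^{\|\pi\|-1}\le b_{|B|}\nu(1^{[n]})$. Altogether,
\[
b_1-b_{n-1}\le(1-s^{n-2})\Bigl(\frac{b_2}s+\sum_{k=2}^{n-2}\binom{n-1}kb_k\Bigr).
\]
Divide by $b_1$ and use $s\ge e^{-2hn}$. With $y=e^{-2h(n-2)}$, we get
\[
\frac{1-y}{1-y^n}\le e^{2(n-1)h-2(n-3)\beta}+R.
\]
The left-hand side is at least $\max(1/n,1-y)$.
\end{proof}

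\subsection{Existence}

Following~\cite{FS} and~\cite[Section~6]{F}, we use partitions with at most one block that is not a singleton. Give the partition into singletons mass $y_0\nu(1^{[n]})/p^n$. Give each partition with one block of size $k\ge2$ and $n-k$ singletons mass $y_k\nu(1^{[n]})/(qp^{n-k})$. This defines a color representation exactly when all the $y_k$ are nonnegative and
\begin{equation}\label{eq:H}
b_j=y_0s^j+\sum_{k=2}^ny_k\Bigl[\binom jks^{j-k}+\binom{n-j}ks^{j-1}\Bigr],\qquad0\le j\le n.
\end{equation}
The two terms in the bracket correspond to the two colors of the large block.

For arbitrary real $y_k$, let $D_j$ be the difference between the two sides of~\eqref{eq:H}. The expected number of zeros is $nq$ both under $\nu$ and under any colored partition. Hence
\begin{equation}\label{eq:red}
\sum_{j=0}^n\binom nj(j-nq)D_j=0.
\end{equation}

\begin{lemma}\label{lem:yes1}
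If $W\ge10$, $U\le1$ and $(1+U)s\le b_1W$, then $\nu$ has a color representation.
\end{lemma}

\begin{proof}
By~\eqref{eq:red}, it is enough to solve~\eqref{eq:H} for $1\le j\le n$. Put $y_0=x_1b_1/s$ and $y_k=x_kb_k$ for $k\ge2$, and divide equation $j$ by $b_j$. The system becomes $x+\mathcal Nx=(1,\dots,1)$, where $\mathcal N$ is a matrix with nonnegative entries. Its first row has sum $U$. For $j\ge2$, row $j$ has sum at most
\[
(1+U)\frac{s^{j-1}b_1}{b_j}+\sum_{2\le k<j}\binom jk\frac{s^{j-k}b_k}{b_j}.
\]
For $j=2$, this is $(1+U)s/(b_1W)\le1$. Next, $sb_k/b_{k+1}=s/(b_1W^k)\le W^{1-k}$ for $k\ge1$. Hence for $j\ge3$ the row sum is at most $(2+2^j)W^{2-j}\le1$.

The map $x\mapsto(1,\dots,1)-\mathcal Nx$ therefore sends $[0,1]^n$ into itself. By Brouwer's theorem it has a fixed point, which is a nonnegative solution.
\end{proof}

The next lemma does not require $\beta$ to be large.

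\begin{lemma}\label{lem:yes2}
Let $w=W-1$. If $S\le e^{-2/w}/(10n)$, then $\nu$ has a color representation.
\end{lemma}

\begin{proof}
Write $s=(1+\delta)b_1$, so that $0\le\delta\le S$ by~\eqref{eq:s}. Since $e^{-2/w}\le w/2$, we have $\delta\le1/40$ and $\delta/w\le1/80$. Also $b_1\le b_2/b_1\le S$, so $s\le1/2$.

For a sequence $(a_j)$, define $\hat a_k=\sum_j\binom kj(-s)^{k-j}a_j$. The inverse transform is $a_j=\sum_k\binom jks^{j-k}\hat a_k$. The equations $\hat D_k=0$ for $k\ne1$ read
\begin{align}
1&=y_0+s^{-1}\sum_{l\ge2}\binom nly_l,\label{eq:H0}\\
\hat b_k&=y_k+(-1)^ks^{k-1}\sum_{l\ge k}\binom{n-k}{l-k}y_l,\qquad2\le k\le n.\label{eq:Hk}
\end{align}
If these hold, then $D_j=js^{j-1}\hat D_1$. Since $\sum_j\binom nj(j-nq)js^j=npq/p^n\ne0$, \eqref{eq:red} forces $\hat D_1=0$. So it suffices to show that the triangular system~\eqref{eq:H0}--\eqref{eq:Hk} has a nonnegative solution.

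Let $g_k$ be the sum of $w^{|E(H)|}$ over all graphs $H$ on $[k]$ without isolated vertices. Thus $g_0=1$, $g_1=0$ and $g_2=w$. We have $W^{\binom j2}=\sum_k\binom jkg_k$, and hence
\[
b_1^kg_k\le b_k,\qquad\hat b_k=b_1^k\sum_{j=0}^k\binom kj(-\delta)^jg_{k-j}.
\]
Attaching the vertex $k$ as a leaf shows that $g_k\ge(k-1)wg_{k-1}$ for $k\ge3$. Consequently, for $k\ge2$ and $1\le j\le k-2$,
\[
g_k\ge(k-1)!\,w^{k-1},\qquad\binom kjg_{k-j}\le\frac{k}{(k-j)\,j!}\,\frac{g_k}{w^j}\le\frac{2g_k}{w^j}.
\]
These bounds give
\[
\Bigl|\frac{\hat b_k}{b_1^kg_k}-1\Bigr|\le2\sum_{j\ge1}(\delta/w)^j+\delta(\delta/w)^{k-1}\le\frac14 .
\]

We now prove that $0\le y_k\le3b_1^kg_k$ by downward induction on $k\ge2$. If this holds for all $l>k$, then $0\le y_l\le3b_l$ for these $l$, and so
\[
0\le s^{k-1}\sum_{l>k}\binom{n-k}{l-k}y_l\le3Sb_1s^{k-1}\le3S\,\frac{(2/w)^{k-1}}{(k-1)!}\,b_1^kg_k\le\frac14b_1^kg_k .
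\]
By~\eqref{eq:Hk}, $(1+(-1)^ks^{k-1})y_k$ lies between $\frac12b_1^kg_k$ and $\frac32b_1^kg_k$. Since $s\le1/2$, the claim follows.

Finally, $\binom nl\le\frac n2\binom{n-1}{l-1}$ for $l\ge2$, so~\eqref{eq:H0} gives $y_0\ge1-\frac32nS>0$.
\end{proof}

\subsection{The two thresholds}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
(i) Assume that $h\ge\frac{n-3}{n-1}\beta+\varepsilon$, so that $h\ge\beta/3$. By~\eqref{eq:US} and~\eqref{eq:s}, as $\beta\to\infty$ we have, uniformly in such $h$, that $U\to0$ and
\[
\frac s{b_1W}\le\frac{n+R}W+e^{-2(n-1)h+2(n-3)\beta}\le e^{-2(n-1)\varepsilon}+o(1).
\]
Hence Lemma~\ref{lem:yes1} applies for all $\beta$ larger than some $\beta_2=\beta_2(n,\varepsilon)$. For $\beta\in[\hat\beta_0/n,\beta_2]$, \eqref{eq:US} shows that $S\to0$ uniformly as $h\to\infty$. So Lemma~\ref{lem:yes2} applies in this range once $h$ is large. Smaller values of $\beta$ are covered by Theorem~\ref{thm:high}.

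(ii) Suppose that representations exist along a sequence with $\beta\to\infty$ and $0<h\le\frac{n-3}{n-1}\beta-\varepsilon$. Passing to a subsequence, either $h$ is bounded or $h\to\infty$. In the first case, the right-hand side in Lemma~\ref{lem:no} tends to $0$, while the left-hand side is at least $1/n$. In the second case, the left-hand side tends to $1$, while the right-hand side is at most $e^{-2(n-1)\varepsilon}+o(1)$. Both cases contradict the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:largen}]
If $h>\beta$, then $S$ is exponentially small in $n$ by~\eqref{eq:US}, so Lemma~\ref{lem:yes2} applies for large $n$. If $h<\beta$, then the right-hand side in Lemma~\ref{lem:no} is exponentially small in $n$, and so is eventually less than $1/n$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:low} agrees with the exact criteria for $K_4$ and $K_5$ computed in~\cite{F}. With $x=e^{2\beta}$ and $y=e^{2h}$, their leading terms near our threshold are $x^5y^6-x^6y^3$ and $x^{16}y^{14}-x^{18}y^{10}$. These vanish at $h=\beta/3$ and $h=\beta/2$, respectively.

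The last remark of~\cite[Section~6]{F} reports a computer check that the solution of~\eqref{eq:H} fails to be nonnegative when $h<(n-1)\beta$ and $n=3,4,5$. Lemma~\ref{lem:yes1} shows that this cannot hold throughout that region.
\end{remark}

\section{Technical lemmas}\label{sec:tech}

The first lemma compares the Lee--Yang zeros of $K_n$ with the zeros of $\He_n$. The connection between this partition function, the backward heat flow and Hermite polynomials is known; see~\cite{K} and the references there. The equation of motion for the zeros is also classical. What we need is an error bound that is uniform in $n$.

\begin{lemma}\label{lem:zeros}
There are absolute constants $\varepsilon_0,C>0$ such that the following holds when $n\beta\le\varepsilon_0$. As a function of $h$, the partition function of $X^{K_n,\beta,h}$ is a constant multiple of $\prod_{j=1}^n\cosh(h+ix_j)$, where $x_1<\dots<x_n$ are real, $x_{n+1-j}=-x_j$, and
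\[
|x_j-\sqrt\beta\,\zeta_j|\le C(n\beta)^{3/2}.
\]
\end{lemma}

\begin{proof}
Up to a constant factor, the partition function is $Z(h)=\sum_\sigma e^{\beta M^2/2+hM}$, where $M=\sum_i\sigma_i$. Let $\xi$ be standard normal, and put
\[
f_\beta(x)=\E\sin^n\bigl(x+i\sqrt\beta\,\xi\bigr).
\]
Expanding in exponentials shows that $f_\beta(x)$ is a nonzero constant multiple of $Z(i(x+\pi/2))$, and that $\partial_\beta f_\beta=-\frac12f_\beta''$. It also shows that $f_\beta$ has $n$ zeros $x_j$ modulo $\pi$, and is a constant multiple of $\prod_j\sin(x-x_j)$. The zeros are symmetric about $0$, because $f_\beta$ is even or odd. This gives the product formula, and it remains to locate the zeros.

Fix $n$. As $\beta\downarrow0$, $\beta^{-n/2}f_\beta(\sqrt\beta x)\to\He_n(x)$ locally uniformly in $\mathbb C$. Since $f_\beta$ is real on the real line, its zeros are real and simple for small $\beta$, and $x_j/\sqrt\beta\to\zeta_j$. Consider the maximal interval $(0,\beta')$ on which the zeros remain real, simple and in $(-\frac12,\frac12)$. On this interval, implicit differentiation gives
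\[
\frac{dx_j}{d\beta}=\frac{f_\beta''(x_j)}{2f_\beta'(x_j)}=\sum_{k\ne j}\cot(x_j-x_k).
\]
This is the gradient flow of $\sum_{j<k}\log|\sin(x_j-x_k)|$, which is therefore nondecreasing. All its terms are nonpositive, so no two zeros collide as $\beta$ increases to a finite $\beta'$.

By (K5), the numbers $y_j=\sqrt\beta\,\zeta_j$ satisfy $dy_j/d\beta=\sum_{k\ne j}(y_j-y_k)^{-1}$. Let $D=\max_j(x_j-y_j)$. By symmetry, $D=\max_j|x_j-y_j|$. If $j$ attains the maximum, then $x_j-x_k\ge y_j-y_k$ for all $k\neq j$, and the two sides have the same sign. Hence $(x_j-x_k)^{-1}\le(y_j-y_k)^{-1}$. Since $|\cot t-1/t|\le|t|$ for $0<|t|\le1$, we obtain, for almost every $\beta$,
\[
\frac{dD}{d\beta}\le2n\max_k|x_k|\le2n\bigl(2\sqrt{n\beta}+D\bigr).
\]
As $D(0+)=0$, Gr\"onwall's inequality gives $D\le3e^{2n\beta}(n\beta)^{3/2}$. If $\varepsilon_0$ is small, this keeps all zeros in $[-\frac14,\frac14]$ while $n\beta\le\varepsilon_0$. Hence $\beta'>\varepsilon_0/n$, and the lemma follows.
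\end{proof}

The second lemma moves part of the linear coefficient from one factor to another. Varying two factors while keeping their total mean fixed is a device familiar from Hoeffding's work on sums of Bernoulli variables~\cite{H}.

\begin{lemma}\label{lem:transfer}
There is an absolute $t_0\in(0,\frac1{10}]$ with the following property. Let $0<\gamma\le1$, $c\in[-1,-\frac12]$, $c'\in[\frac12,1]$, $A,A'\in[0,3]$ and $|t|\le t_0$. Then $(1+\gamma cz+Az^2)(1+\gamma c'z+A'z^2)$ is the average of two products
\[
\bigl(1+\gamma(c+t)z+A_\pm z^2\bigr)\bigl(1+\gamma(c'-t)z+A'_\pm z^2\bigr)
\]
with $|A_\pm-A|\le\frac1{10}$ and $|A'_\pm-A'|\le\frac1{10}$.
\end{lemma}

\begin{proof}
Define $\bar A$ and $\bar A'$ by the linear system
\begin{align*}
\bar A+\bar A'&=A+A'+\gamma^2\bigl(cc'-(c+t)(c'-t)\bigr),\\
(c'-t)\bar A+(c+t)\bar A'&=c'A+cA'.
\end{align*}
Its determinant is at least $4/5$ in absolute value, so $\bar A=A+O(|t|)$ and $\bar A'=A'+O(|t|)$. Put $D=AA'-\bar A\bar A'=O(|t|)$, and let
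\[
A_\pm=\bar A\pm\sqrt{|D|},\qquad A'_\pm=\bar A'\pm\operatorname{sgn}(D)\sqrt{|D|}.
\]
The coefficients of $1$ and $z$ clearly match. The linear system matches those of $z^2$ and $z^3$, and the choice of $D$ matches that of $z^4$. The changes in $A$ and $A'$ are $O(\sqrt{|t|})$, so it suffices to take $t_0$ small.
\end{proof}

In the last lemma, $P_2$ and $P_3$ are given by~\eqref{eq:P}.

\begin{lemma}\label{lem:group}
For every $\eta\in(0,1)$ there is $\varepsilon>0$ such that the following holds whenever $0<\gamma,\lambda\le\varepsilon$ and $\frac12\le\gamma'/\gamma\le2$. Let $2\le L\le1/\eta$, and suppose that $(c_i,A_i)_{i\le L}$ satisfy:
\begin{enumerate}[(a)]
\item $\sum_ic_i=0$, $|c_i|\le1/\eta$ and $0\le A_i\le1/\eta$;
\item $c_1\ge\eta$, and $A_i\ge\eta$ for $i\ge2$;
\item if $c_k<0$, then $A_k\ge A_1+\eta$, and $A_k\ge A_i$ for all $i$ with $c_i>0$.
\end{enumerate}
Then $Q=\prod_{i\le L}(1+\gamma c_iz+A_iz^2)$ is admissible of order $2L$. If $A_1=0$, it is admissible of order $2L-1$.
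\end{lemma}

\begin{proof}
All implied constants depend only on $\eta$. By (a), $Q$ has no linear term, so we can write
\[
Q=\sum_{j=0}^La_jz^{2j}+\gamma'z^3\sum_{j=0}^{L-2}d_jz^{2j}.
\]
Let $e_j$ be the $j$th elementary symmetric polynomial. Write $A^{(i)}$ and $A^{(i,k)}$ for the list $A=(A_1,\dots,A_L)$ with the indicated entries removed. Expanding the product gives $a_L=\prod_iA_i\ge0$ and
\[
a_j=e_j(A)+O(\gamma^2),\qquad\frac{\gamma'}\gamma\,d_j=\sum_ic_i\,e_{j+1}(A^{(i)})+O(\gamma^2).
\]

By (b), $e_j(A)\ge\eta^j$ for $j\le L-1$. Let $c_+$ be the sum of the positive $c_i$, which is also the sum of $|c_k|$ over the negative $c_k$. For $j\le L-2$,
\[
\sum_ic_i\,e_{j+1}(A^{(i)})=\frac1{c_+}\sum_{i,k\colon c_i>0>c_k}c_i|c_k|\,(A_k-A_i)\,e_j(A^{(i,k)})\ge\eta^{j+2}.
\]
Indeed, all terms are nonnegative by (c), and by (b) and (c) the terms with $i=1$ already give the bound. So for small $\gamma$, the numbers $a_0,\dots,a_{L-1}$ and $d_0,\dots,d_{L-2}$ are bounded above and below by positive constants.

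Now substitute
\[
z^2=\lambda(P_2-1),\qquad\gamma'z^3=\lambda^2(P_3-3P_2+2).
\]
This writes $Q$ as a linear combination of the following products.
\begin{itemize}
\item $P_2^j$ for $j\le L-1$, with coefficient $\lambda^j(a_j+O(\lambda))$.
\item $P_3P_2^j$ for $j\le L-2$, with coefficient $\lambda^{j+2}(d_j+O(\lambda))$.
\item $P_2^L$, with coefficient $\lambda^La_L$.
\end{itemize}
For small $\lambda$ all these coefficients are nonnegative, and setting $z=0$ shows that they sum to $1$. Every product in the list has order at most $2L-1$, except $P_2^L$, whose coefficient vanishes when $A_1=0$.
\end{proof}

\end{document}
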